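\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Yarn Ball Knots, Cut and Stitched}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite type invariants, Gauss diagrams}

\begin{abstract}
We give a short proof of the theorem of Bar-Natan, Bar-Natan, Halacheva and Scherich that a knot invariant of type $d$ can be computed on a yarn ball of volume $V$ in time $V^d$, up to logarithmic factors. We cut the yarn into strands, count only connected sets of crossings, and stitch the strands back together. For $d\geq 2$ this takes time $V^{2(d+1)/3}$.
\end{abstract}

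\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
How long does it take to evaluate a finite type invariant on a ball of yarn? By a theorem of Goussarov, Polyak and Viro~\cite{GPV}, an invariant of type $d$ is a weighted count of the sets of at most $d$ crossings in a knot diagram. A ball of yarn of volume $V$ can project to about $V^{4/3}$ crossings, so inspecting these sets one by one takes about $V^{4d/3}$ steps. Bar-Natan, Bar-Natan, Halacheva and Scherich~\cite{Yarn} showed that about $V^d$ steps are enough.

Here is a simple reason. Cut the yarn into $m\approx V^{2/3}$ strands, each passing through at most $m$ crossings. Sets of crossings with no strand in common can be chosen independently, so only connected sets need to be counted, and there are just $O(m^{d+1})$ of those. Now stitch the strands back together, one at a time. Each stitch changes $O(m^d)$ of the counts. The total work is about $m^{d+1}$, which is at most $V^d$ once $d\geq2$.

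\subsection{Yarn balls and complexity}
We use the input model of~\cite{Yarn}. There, a yarn ball is presented by laying the yarn along a cubical lattice whose mesh is a fixed fraction of the width of the yarn, which changes the volume only by a constant factor.

\begin{defn}
The \emph{grid of size $L$} is the union of the unit edges joining points of $\{0,\ldots,L\}^3$. A \emph{grid knot} of volume $V=L^3$ is an oriented simple cycle in this grid, given by listing its edges in order.
\end{defn}

Let $C_\zeta(3D,V)$ be the worst-case time needed to compute an invariant $\zeta$ on such an input. We write $f\lesssim g$ if $f\leq g$ up to a constant factor and a power of the logarithm of the input size. The invariant $\zeta$ and its type $d$ are fixed, and all constants may depend on them. The first assertion below is the main theorem of \cite{Yarn} (Theorem~3.3 there).

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} (Proof in Section \ref{sec:FiniteType}) \textit{Every $\Q$-valued knot invariant $\zeta$ of type $d$ satisfies $C_\zeta(3D,V)\lesssim V^d$. If $d\geq2$, then in fact $C_\zeta(3D,V)\lesssim V^{2(d+1)/3}$.}

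\subsection{Range counting versus stitching}
We know of three earlier routes to the bound $V^d$. Like ours, they all begin with the theorem of \cite{GPV}, and the work lies in the counting that follows.

The proof in \cite{Yarn} sorts crossings by their location in the grid and into eight types. It then imposes the order along the knot by a dynamic program, and the order of heights by a dyadic decomposition. In a lecture on the same joint work, Bar-Natan~\cite{Talk} outlined a bound $n^{\lfloor 3d/4\rfloor}$ for diagrams with $n$ crossings, along with some refinements.\footnote{The handout warns that some of its numbers need correcting.} There one finds a large set of mutually non-adjacent arrows in each Gauss diagram to be counted, places the other arrows, and looks up the number of arrows in the remaining ranges. Finally, the four authors proved the bound $n^{\lceil d/2\rceil}$ in \cite{Eff}, by placing half of the arrows and counting the other half with a table of dyadic boxes.

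Each of these arguments needs a device for counting quickly subject to inequalities. The proof below needs none: it uses no dyadic intervals and no range queries, and it treats all arrows alike. It repeats one identity with a bounded number of terms, Equation~\eqref{eq:stitch}. Simplicity is the only gain we claim. For $n$ crossings our running time is $\lesssim n^{(d+1)/2}$, which matches \cite{Eff} for odd $d$ and is larger by $\sqrt n$ for even $d$.

The ingredients are familiar. Computing tangle invariants by stitching is the meta-monoid method of Bar-Natan and Selmani~\cite{BS}. Storing only the connected part of a multiplicative invariant is standard, and is combined with stitching in \cite{KBH}. Equation~\eqref{eq:stitch} is a discrete relative of Chen's formula for iterated integrals along a composite path, and blocks of size $\sqrt n$ are a common tool in algorithm design. What we add is the observation that at this block size, both listing and stitching the connected diagrams are cheap.

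\subsection{Further directions}
Our algorithm starts by projecting to the plane. It therefore leaves open the question raised in \cite{Yarn} of whether, for a general finite type invariant, some 3D algorithm beats the best 2D ones. Can one save more by cutting the yarn according to its position in space?

\section{Grid Knots and Their Crossings}\label{sec:Grids}

The \emph{Gauss diagram} of a based knot diagram consists of an interval parametrizing the knot and one arrow for each crossing. The arrow points from the overpass to the underpass and carries the sign of the crossing. The only geometry we need is the usual crossing estimate.

\begin{lem}\label{lem:project}
A grid knot of size $L$ has a Gauss diagram with at most $(L+1)^4$ arrow ends, and this diagram can be found in time $\lesssim L^4$.
\end{lem}

\begin{proof}
Project by $(x,y,z)\mapsto(x+\epsilon z,y+\epsilon z)$, where $\epsilon=1/(L+1)$. If two distinct points of the grid have the same image, then their $x$-coordinates differ by a number strictly between $0$ and $1$, and so do their $y$-coordinates. A point of the grid has at most one non-integer coordinate, so one of the two is interior to an edge in the $x$ direction and the other to an edge in the $y$ direction. Hence all multiple points are transverse double points.

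Write $X_{x,y,z}$ and $Y_{x,y,z}$ for the edges leaving $(x,y,z)$ in the positive $x$ and $y$ directions. The possible crossings are then
\begin{equation}\label{eq:crossings}
X_{x,y,z}\text{ over }Y_{x+1,y,z'}\qquad\text{and}\qquad Y_{x,y,z}\text{ over }X_{x,y+1,z'},\qquad z'<z.
\end{equation}
So each of the at most $(L+1)^3$ edges of the knot has at most $L$ possible crossings, one for each other height. Walk along the knot, keep the crossings that occur, and sort them along each edge.
\end{proof}

\subsection{Linking Number}
A separate result of \cite{Yarn} computes the linking number of a two-component grid link in time $\lesssim V$. It is not needed below, and its proof is already short, but we record that proof in our notation for completeness. Let $a(e),b(e)\in\{0,\pm1\}$ be the signed numbers of times the two components traverse the edge $e$. Adding the signs of the crossings \eqref{eq:crossings} at which the first component is on top gives
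\[
lk=\sum_{x,y,z}\Big(a(X_{x,y,z})\sum_{z'<z}b(Y_{x+1,y,z'})-a(Y_{x,y,z})\sum_{z'<z}b(X_{x,y+1,z'})\Big).
\]
For fixed $x$ and $y$ the inner sums are running totals in $z$, so this takes $O(L^3)$ operations.

\section{Finite Type Invariants}\label{sec:FiniteType}

An invariant of oriented knots extends to knots with double points by taking, at each double point, the positive resolution minus the negative one. It is of \emph{type $d$} if the extension is zero whenever there are more than $d$ double points.

For Gauss diagrams $D$ and $G$, let $\langle D,G\rangle$ be the number of sets of arrows of $G$ that form a copy of $D$. The following is the one result we quote. It is usually stated for long knots, and a based diagram becomes a long one by moving the base point to infinity on the sphere.

\begin{thm}[{Goussarov--Polyak--Viro \cite[Theorem 3.A]{GPV}}]\label{thm:GPV}
For every $\Q$-valued knot invariant $\zeta$ of type $d$ there are rational numbers $\omega(D)$, indexed by the finitely many Gauss diagrams $D$ with at most $d$ arrows, such that
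\[
\zeta(K)=\sum_D\omega(D)\,\langle D,G\rangle
\]
whenever $G$ is the Gauss diagram of a based diagram of the knot $K$.
\end{thm}

\begin{thm}\label{thm:main}
Every $\Q$-valued knot invariant $\zeta$ of type $d$ satisfies $C_\zeta(3D,V)\lesssim V^d$. If $d\geq2$, then in fact $C_\zeta(3D,V)\lesssim V^{2(d+1)/3}$.
\end{thm}

\begin{proof}
Every one-arrow diagram $D$ is the Gauss diagram of an unknot with a kink. Comparing with the round unknot gives $\omega(D)=0$. So if $d\leq1$ then $\zeta$ is constant, and there is nothing to compute.

Let $d\geq2$ and $m=(L+1)^2$. Lemma~\ref{lem:project} produces, in time $\lesssim m^2$, a Gauss diagram $G$ of the knot with at most $m^2$ arrow ends. Proposition~\ref{prop:count} below computes the numbers $\langle D,G\rangle$, and hence $\zeta$, in time
\[
\lesssim m^{d+1}\lesssim V^{2(d+1)/3}\leq V^d.\qedhere
\]
\end{proof}

\section{Combinatorial Results}\label{sec:comb}

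We now allow a diagram to have several \emph{strands}. That is, a diagram is a finite set of signed arrows whose ends are distinct points on a collection of named oriented intervals, and only the order of the ends along each strand matters. For diagrams $D$ and $T$ on the same strands, $\langle D,T\rangle$ again counts the sets of arrows of $T$ that form a copy of $D$, with the names of the strands respected.

View a diagram as a graph whose edges are its arrows and whose vertices are the strands they touch. The \emph{components} of the diagram are those of this graph, and the diagram is \emph{connected} if it has exactly one component. In particular, on a single strand every nonempty diagram is connected.

\begin{lem}\label{lem:stitch}
Let $T'$ be obtained from $T$ by stitching the end of a strand $a$ to the start of another strand $b$, forming a strand $s$. For every diagram $D$ on the strands of $T'$,
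\begin{equation}\label{eq:stitch}
\langle D,T'\rangle=\sum_{E}\ \prod_{C\text{ a component of }E}\langle C,T\rangle,
\end{equation}
where $E$ runs over the diagrams obtained from $D$ by cutting $s$ back into $a$ and $b$. If $D$ has $r$ ends on $s$, there are $r+1$ such diagrams.
\end{lem}

\begin{proof}
There is one $E$ for each number $0,\ldots,r$ of ends left on $a$. A set of arrows forms $D$ in $T'$ exactly when it forms one of these in $T$, so $\langle D,T'\rangle=\sum_E\langle E,T\rangle$. Different components of $E$ share no strand, so there is no order condition between their ends. Choosing a copy of $E$ in $T$ therefore amounts to choosing a copy of each component independently.
\end{proof}

\begin{ex}
Let $[a;i]$ be the number of positive arrows from strand $a$ to strand $i$. Let $[a;i,j]$ be the number of pairs of positive arrows leaving $a$, the earlier going to $i$ and the later to $j$. For distinct $a,b,i,j$, Equation~\eqref{eq:stitch} reads
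\[
[s;i,j]=[a;i,j]+[a;i]\,[b;j]+[b;i,j].
\]
\end{ex}

Call a diagram, or a set of arrows in a diagram, a \emph{cluster} if it is connected and has at most $d$ arrows.

\begin{lem}\label{lem:few}
Let $T$ have at most $m$ strands, and let $s$ be one of them. Each of the following collections has $O(m^d)$ members and can be listed in time $\lesssim m^d$:
\begin{itemize}
\item[(a)] all possible cluster diagrams on the strands of $T$ that touch $s$;
\item[(b)] all clusters of arrows of $T$ that touch $s$, provided that each strand of $T$ carries at most $m$ arrow ends.
\end{itemize}
\end{lem}

\begin{proof}
A cluster touching $s$ can be grown from $s$ in at most $d$ steps, each adding an arrow with an end on a strand already reached. Before any step, at most $d$ strands have been reached. In (a), the new arrow is specified by the strand of its other end, which has at most $m$ possibilities, and by a bounded amount of further data: the reached strand it attaches to, its sign, its direction, and the positions of its ends among the earlier ones. In (b), it is specified by one of the at most $dm$ arrow ends of $T$ on the reached strands. In both cases there are $O(m)$ choices per step. Run through all choices, and sort the results to discard repetitions.
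\end{proof}

\begin{prop}\label{prop:count}
Let $d\geq1$, and let $G$ be a Gauss diagram on one strand with at most $m^2$ arrow ends. The numbers $\langle D,G\rangle$, for all $D$ with at most $d$ arrows, can be computed in time $\lesssim m^{d+1}$.
\end{prop}

\begin{proof}
We keep a table of the numbers $\langle D,T\rangle$ for all cluster diagrams $D$, as the diagram $T$ changes. An absent entry stands for $0$. Each $D$ touches at most $d+1$ strands and each count is at most $m^{2d}$, so entries have $O(\log m)$ bits and can be stored or retrieved in time $\lesssim1$.

\medskip
1. \emph{Cut.} Cut $G$ into $m$ strands, each with at most $m$ arrow ends, and call the result $T$. List all clusters of arrows of $T$, by applying Lemma~\ref{lem:few}(b) to each strand and discarding repetitions. For each one, add $1$ to the entry of the diagram it forms. This builds the table in time $\lesssim m\cdot m^d$.

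\medskip
2. \emph{Stitch.} Stitch the first two strands of $T$ into one, and give it a new name $s$. The entries of clusters that do not touch $s$ remain correct. By Lemma~\ref{lem:few}(a) there are $O(m^d)$ clusters that touch $s$. Equation~\eqref{eq:stitch} gives the entry of each as a sum of at most $2d+1$ products of at most $d$ old entries. So the table is updated in time $\lesssim m^d$.

\medskip
After $m-1$ stitches, and time $\lesssim m^{d+1}$ in all, we have $T=G$. Now there is only one strand, so every nonempty $D$ with at most $d$ arrows is a cluster, and $\langle D,G\rangle$ is in the table. The empty diagram has count $1$.
\end{proof}

\end{document}
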